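\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{a4wide}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Zero-cycles on Calabi--Yau threefolds]{Zero-cycles on Calabi--Yau threefolds fibred in abelian surfaces}
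\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voisin's conjecture predicts that all intersections of a divisor with a curve on a Calabi--Yau threefold are multiples of one zero-cycle. We prove it for threefolds fibred in abelian surfaces under any one of three geometric conditions, and we show that a fibration satisfying none of them would contradict the Kawamata--Morrison cone conjecture.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mumford and Roitman, the Chow group of zero-cycles of a complex projective manifold is very large as soon as the manifold carries a non-zero holomorphic form of degree at least two. The cycles obtained by intersection theory may nevertheless form a very small subgroup. Beauville and Voisin \cite{bv} discovered that on a K3 surface all products of two divisors, as well as the second Chern class, are multiples of the class of a single point. Voisin \cite{voisin} proved a similar statement for Calabi--Yau hypersurfaces in projective space. Her result was extended to complete intersections by Fu \cite{fu} and to hypersurfaces in other ambient varieties by Bazhov \cite{bazhov}, and further examples were treated by Laterveer \cite{laterveer}.

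In dimension three, these results are instances of the following expectation, which is usually attributed to Voisin. By a \emph{Calabi--Yau threefold} we mean a smooth complex projective threefold $X$ with $\omega_X \cong \cO_X$ and $H^1(X,\cO_X)=0$.

\begin{conjecture}\label{conj}
Every Calabi--Yau threefold $X$ contains a point $o$ such that
\[
D\cdot Z=\deg(D\cdot Z)\,[o] \qquad \text{in } \CH_0(X)
\]
for all divisors $D$ and all one-cycles $Z$ on $X$.
\end{conjecture}

The proofs for hypersurfaces and complete intersections use the ambient space, whereas the proof for K3 surfaces uses divisors made of rational curves. It is therefore of interest to test the conjecture on a class of threefolds which is defined intrinsically and on which rational curves are scarce. Calabi--Yau threefolds fibred in abelian surfaces form such a class. They include the Horrocks--Mumford threefolds, their relatives constructed by Gross and Popescu \cite{gp}, and the fibre products of Schoen \cite{schoen}.

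The purpose of this paper is to study Conjecture~\ref{conj} for these threefolds. It turns out to be equivalent to the vanishing of one eigenspace in $\CH_0(X)$ of the fibrewise multiplication map. This vanishing is predicted by the generalized Bloch conjecture, since $X$ has no holomorphic two-forms. We prove it when the generic fibre is isogenous to a principally polarized abelian surface, when the fibration is isotrivial, and when some horizontal divisor is not big. The cone conjecture implies that the last condition always holds, but we have not been able to prove this unconditionally. Our methods say nothing about threefolds of Picard number one.

\section{Statement of results}\label{results}

An \emph{abelian fibration} on a Calabi--Yau threefold $X$ is a morphism $f\colon X\to\PP^1$ whose general fibre is an abelian surface. We do not assume that $f$ has a section, and we put no condition on its singular fibres. We write $F$ for the class of a fibre, $K=\C(\PP^1)$, and $A$ for the Albanese variety of the generic fibre $X_\eta$. Thus $A$ is an abelian surface over $K$. A prime divisor on $X$ is \emph{horizontal} if it dominates $\PP^1$, and \emph{vertical} otherwise.

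Our first result is unconditional.

\begin{theorem}\label{thm1}
Let $X$ be a Calabi--Yau threefold with an abelian fibration $f$. Suppose that one of the following conditions holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ is isogenous over $K$ to a principally polarized abelian surface.
\item $f$ is isotrivial.
\item Some horizontal prime divisor on $X$ is not big.
\end{enumerate}
Then Conjecture~\ref{conj} holds for $X$, where $o$ is any point of any singular fibre of $f$. Moreover, $c_3(X)$ is a multiple of $[o]$.
\end{theorem}

For the proof we split the class of a point in a fibre into a constant, a linear, and a quadratic part. Once the linear part is known to vanish in $\CH_0(X)$, rational curves on the Kummer surfaces of the fibres give surfaces in $X$ all of whose points are rationally equivalent. These surfaces account for the whole Picard group, see Proposition~\ref{criterion}. In case (a), the vanishing of the linear part uses the recent proof of Bloch's conjecture for surfaces in the preprint \cite{openai}. No other result of this paper depends on that preprint. We refer to Section~\ref{proof1} for the details.

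\begin{example}
Condition (a) holds if $A$ is the Jacobian of a curve of genus two or a product of elliptic curves. It also holds if $A$ has a polarization whose kernel consists of $K$-rational points, since the quotient by a maximal isotropic subgroup is then principally polarized. This covers the pencils of Heisenberg invariant abelian surfaces in \cite{gp}.

Condition (c) holds if $X$ has a second fibration over a curve or a surface, if a birational contraction of $X$ contracts a horizontal divisor, or if some birational automorphism of $X$ does not preserve $f$.
\end{example}

Next, we show that condition (c) should be automatic. Let $\mathcal{M}^e(X)$ be the intersection of the closed movable cone of $X$ with the cone generated by effective divisors. The Kawamata--Morrison cone conjecture \cite{kawamata} predicts in particular that
\begin{equation}\label{cone}
\mathcal{M}^e(X)=\Bir(X)\cdot \Pi \quad\text{for some rational polyhedral cone } \Pi\subset \mathcal{M}^e(X).
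\end{equation}

\begin{theorem}\label{thm2}
Conjecture~\ref{conj} holds for every Calabi--Yau threefold which has an abelian fibration and satisfies \eqref{cone}.
\end{theorem}

The proof compares the volume of a divisor with its self-intersection on a fibre. It is given in Section~\ref{proof2}.

Finally, some of our arguments do not need a fibration at all.

\begin{theorem}\label{thm3}
Let $X$ be a simply connected Calabi--Yau threefold of Picard number at least two whose effective cone is generated by finitely many divisors. Suppose that no extremal ray of this cone is spanned by the fibre class of a K3 fibration on a Calabi--Yau threefold birational to $X$. Then Conjecture~\ref{conj} holds for $X$.
\end{theorem}

Section~\ref{prelim} collects the facts about zero-cycles, minimal models, and singular fibres that we need. In Section~\ref{linear} we define the linear part of a zero-cycle and relate it to Conjecture~\ref{conj}. The last three sections contain the proofs of the three theorems.

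\section{Preliminaries}\label{prelim}

Throughout, $X$ is a Calabi--Yau threefold. We have $H^1(X,\Q)=0$ and $H^2(X,\cO_X)=0$, and numerical and linear equivalence agree for $\Q$-divisors. By Roitman's theorem \cite{roitman}, the integral Chow group of zero-cycles of $X$ is torsion free. Hence it suffices to prove our results with rational coefficients, and \emph{from now on all Chow groups are tensored with $\Q$}.

We will often use that the group $\CH_0$ of a smooth projective variety is generated by the points of any dense open subset. We also use that a rational map $\mu$ between such varieties acts on $\CH_0$, with $\mu_*[p]=[\mu(p)]$ wherever $\mu$ is defined.

\subsection{Zero-cycles on surfaces}

For a smooth connected projective surface $S$ we denote by $T(S)$ the kernel of the Albanese map on zero-cycles of degree zero.

\begin{theorem}\label{bloch}
Let $S$ be a smooth connected complex projective surface.
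\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(\cite{bkl})} If $p_g(S)=0$ and $S$ is not of general type, then $T(S)=0$.
\item \textup{(\cite{openai})} If $p_g(S)=0$, then $T(S)=0$.
\item \textup{(\cite{kimura})} If $S$ is a product of two curves, then every correspondence in $\CH^2(S\times S)$ which annihilates $H^{2,0}(S)$ acts nilpotently on $T(S)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{k3}
Let $S$ be a projective K3 surface over an algebraically closed field of characteristic zero.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Bogomolov--Mumford, see \cite{ll})} Every non-zero effective divisor on $S$ is linearly equivalent to a sum of rational curves.
\item \textup{(\cite{bv})} All points which lie on rational curves have the same class in $\CH_0(S)$.
\item \textup{(\cite{cgl})} $S$ contains infinitely many rational curves.
\end{enumerate}
\end{theorem}

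Now let $A_0$ be a complex abelian surface. For $a\in A_0$ we write
\begin{equation}\label{split}
[a]=[0]+\ell(a)+q(a),\qquad \ell(a):=\tfrac12\big([a]-[-a]\big),\qquad q(a):=\tfrac12\big([a]+[-a]\big)-[0].
\end{equation}
The following facts are due to Bloch \cite{bloch} and Beauville \cite{beauville}. The map $\ell\colon A_0\to\CH_0(A_0)$ is a homomorphism, and $q(na)=n^2q(a)$ for $n\in\Z$. Translations by torsion points act trivially on $\CH_0(A_0)$. If $H$ is a symmetric divisor class, then $H^2$ is a multiple of $[0]$.

\subsection{Small divisors}

Following Huybrechts \cite{huybrechts}, we call a closed subset of $X$ \emph{constant cycle} if all its points have the same class in $\CH_0(X)$. For a prime divisor it suffices to check this on a dense open subset, as one sees on a resolution.

We say that a prime divisor $Y\subset X$ with resolution $\widetilde Y$ is \emph{small} if the map $T(\widetilde Y)\to\CH_0(X)$ is zero. Constant cycle divisors are small. So are uniruled divisors, by Theorem~\ref{bloch}~(i).

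\begin{lemma}\label{lefschetz}
Let $Y\subset X$ be the support of an effective ample divisor. If all components of $Y$ are small, then $Y$ is constant cycle.
\end{lemma}

\begin{proof}
Since $X\setminus Y$ is smooth and affine, $Y$ is connected and $H^1(Y,\Q)=H^1(X,\Q)=0$. Let $\widetilde Y$ be the disjoint union of resolutions of the components of $Y$. Choose a disjoint union $W$ of smooth projective varieties which surjects onto $\widetilde Y\times_Y\widetilde Y$, and let $p_1,p_2\colon W\to\widetilde Y$ be the projections. By cohomological descent \cite[Section 8.2]{hodge3}, the sequence
\[
H^1(Y,\Q)\longrightarrow H^1(\widetilde Y,\Q)\xrightarrow{\ p_1^*-p_2^*\ }H^1(W,\Q)
\]
is exact. Hence the second map is injective, and
\[
p_{1*}-p_{2*}\colon \Alb(W)\to\Alb(\widetilde Y)
\]
is surjective. Here $\Alb$ denotes the product of the Albanese varieties of the components.

Let $z$ be a zero-cycle of degree zero on a component of $\widetilde Y$. There is a zero-cycle $w$, of degree zero on each component of $W$, such that $z-p_{1*}w+p_{2*}w$ has trivial image in $\Alb(\widetilde Y)$. This cycle vanishes in $\CH_0(X)$ because the components of $Y$ are small. Since $p_{1*}w$ and $p_{2*}w$ have the same image in $X$, the cycle $z$ vanishes in $\CH_0(X)$ too. Thus each component of $Y$ is constant cycle, and the lemma follows from the connectedness of $Y$.
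\end{proof}

\subsection{Minimal models}

We need the following standard consequence of the minimal model program for threefolds.

\begin{lemma}\label{mmp}
Let $D\subset X$ be a prime divisor which is not big. Then $D$ is uniruled, or there are a Calabi--Yau threefold $X'$ obtained from $X$ by flops and a surjective morphism $g\colon X'\to B$ with connected fibres onto a normal variety, such that a multiple of the transform of $D$ is the pullback of an ample divisor on $B$. In the latter case, either $B=\PP^1$ and the general fibre is a K3 surface or an abelian surface, or $B$ is a surface and the general fibre has genus one.
\end{lemma}

\begin{proof}
We run the minimal model program for $(X,\varepsilon D)$ with small $\varepsilon>0$, see \cite{km}. A divisorial contraction can only contract $D$, which is then uniruled. Otherwise all steps are flops. These preserve smoothness, and we arrive at a Calabi--Yau threefold on which $D$ is nef. By log abundance \cite{kmm} it is semiample there. It is neither big nor numerically trivial, so it defines a fibration over a curve or a surface. The general fibre has trivial canonical bundle by adjunction, and a base curve is rational since $H^1(X',\cO_{X'})=0$.
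\end{proof}

\subsection{Abelian fibrations}

Let $f\colon X\to\PP^1$ be an abelian fibration. By Deligne's theorems \cite[Sections 4.1 and 4.2]{hodge2}, the monodromy representation on $H^1(X_b,\Q)$ is semisimple and its invariants come from $H^1(X,\Q)=0$. Therefore
\begin{equation}\label{noinv}
\text{no quotient of the monodromy representation $H^1(X_b,\Q)$ has non-zero invariants.}
\end{equation}
Let $j$ be the inclusion of a dense open subset of $\PP^1$ over which $f$ is smooth, and let $\mathbb{V}$ be the restriction of $R^1f_*\Q$ to this subset. By Zucker \cite[Section 15]{zucker}, the Hodge structure $H^1(\PP^1,j_*\mathbb{V})$ is a subquotient of $H^2(X,\Q)$. Hence
\begin{equation}\label{no20}
H^1(\PP^1,j_*\mathbb{V})^{2,0}=0.
\end{equation}

\begin{lemma}\label{fibres}
The fibration $f$ has a singular fibre. Every component of a singular fibre has a resolution with $p_g=0$ and Kodaira dimension at most zero. In particular, it is small.
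\end{lemma}

\begin{proof}
If $f$ were smooth, its monodromy would be trivial, contrary to \eqref{noinv}.

Let $Y$ be a component of multiplicity $m$ of a singular fibre $X_b$, and let $\nu\colon\widetilde Y\to Y$ be the minimal resolution of its normalization. We have $\omega_Y=\cO_X(Y)|_Y$ and
\[
K_{\widetilde Y}=\nu^*K_Y-\Delta,
\]
where $\Delta$ is effective, and zero only if $Y$ is normal with at most rational double points. Moreover, $-m\nu^*K_Y$ is linearly equivalent to the effective divisor $\nu^*(X_b-mY)$, which is non-zero if $X_b$ is reducible. It follows that $\widetilde Y$ is ruled, unless $X_b=mY$ and $\Delta=0$. In that case $\widetilde Y$ has Kodaira dimension zero, and $p_g(\widetilde Y)=0$ unless $\cO_X(Y)|_Y$ is trivial.

Suppose that $\cO_X(Y)|_Y$ is trivial. Let $t$ be a local coordinate at $b$. Near $Y$, the normalization of the base change $t=s^m$ is the \'etale cover with structure sheaf $\bigoplus_{i=0}^{m-1}\cO_X(iY)$. Its general fibre is connected, hence so is its special fibre. But the space of regular functions on the special fibre, which is reduced, has dimension $m$. Thus $m=1$. By flatness we now get $\chi(\cO_{\widetilde Y})=\chi(\cO_Y)=0$. As $K_{\widetilde Y}$ is trivial, $\widetilde Y$ is an abelian surface. It contains no rational curves, so $X_b=Y$ is smooth. This is a contradiction.
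\end{proof}

\section{The linear part of a zero-cycle}\label{linear}

We keep the abelian fibration $f$ and fix an ample divisor $H$ on $X$. Put $e=\deg(H^2\cdot F)$. We use $H$ to choose origins in the fibres, a device which appears in Lin's work on Lagrangian fibrations \cite{lin}.

Every smooth fibre $X_b$ has a point $0$ such that $H|_{X_b}$ is symmetric with respect to the origin $0$. This point is unique up to translation by a torsion point, so the cycles $\ell(a)$ and $q(a)$ in \eqref{split} do not depend on its choice. We have $H^2|_{X_b}=e[0]$, and therefore
\begin{equation}\label{origin}
[0]=o_H:=\tfrac1e\,H^2\cdot F\qquad\text{in }\CH_0(X).
\end{equation}
Note that this class is independent of $b$. The origin identifies $X_b$ with its Albanese variety $A_b$. We let
\[
\lambda^H_b\colon A_b\longrightarrow\CH_0(X)
\]
be the composition of $\ell$ with the pushforward to $X$.

\begin{lemma}\label{projector}
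There is an endomorphism $\pi_H$ of $\CH_0(X)$ such that
\[
\pi_H(z)=\lambda_b^H(\alb(z))
\]
for every smooth fibre $X_b$ and every zero-cycle $z$ of degree zero on $X_b$.
\end{lemma}

\begin{proof}
The formula
\begin{equation}\label{phi}
\phi(p)=\alb\big(e[p]-H^2|_{X_b}\big)\in A_b
\end{equation}
defines a finite \'etale morphism from the union of the smooth fibres to its relative Albanese variety. The latter acts on the fibres by translation, so $\mu(p)=p+\phi(p)$ is a rational self-map of $X$. In terms of the chosen origin we have $\mu(a)=na+\tau$, where $n=e+1$ and $\tau$ is a torsion point. Hence $\mu_*$ fixes $o_H$, and it multiplies the images of $\ell(a)$ and $q(a)$ in $\CH_0(X)$ by $n$ and $n^2$, respectively. The operator
\[
\pi_H=\frac{(\mu_*-1)(\mu_*-n^2)}{(n-1)(n-n^2)}
\]
thus sends $[a]$ to $\lambda^H_b(a)$. Since $\lambda_b^H$ is additive, this proves the lemma.
\end{proof}

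The main goal of this section is the following criterion.

\begin{proposition}\label{criterion}
Suppose that for every ample divisor $H$ we have $\lambda_b^H=0$ for all but finitely many $b$. Then the conclusions of Theorem~\ref{thm1} hold for $X$.
\end{proposition}

\begin{proof}
Fix an ample divisor $H$. On the geometric generic fibre $X_{\bar\eta}$ we choose an origin for which $H$ is symmetric. Then $4H$ descends to the quotient of $X_{\bar\eta}$ by $\pm1$. Applying Theorem~\ref{k3}~(i) to the Kummer surface, we find an effective divisor $C\sim4H$ on $X_{\bar\eta}$ whose components map to rational curves in the quotient. The origin, the divisor $C$, and these rational curves are defined over a finite extension of $K$, and they specialize to all but finitely many fibres. Let $U\subset X$ be the closure of the norm of $C$ to $X_\eta$.

Let $b$ be general and $a\in U\cap X_b$. For a suitable choice of the origin as above, $a$ lies over a rational curve on the Kummer surface of $X_b$. So does the origin, which corresponds to an exceptional curve. Theorem~\ref{k3}~(ii) gives $[a]+[-a]=2[0]$ in $\CH_0(X_b)$, that is, $q(a)=0$. By \eqref{split}, \eqref{origin}, and our assumption, we have $[a]=o_H$ in $\CH_0(X)$. Hence the support of $U$ is constant cycle.

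By construction $mH\sim U+V$ for some $m>0$ and some divisor $V$ with vertical components. Let $\Sigma$ be the union of the singular fibres, which is not empty by Lemma~\ref{fibres}. All fibres are linearly equivalent, so for large $k$ the class $V+kF$ is represented by an effective divisor $V_k$ with support $\Sigma$. The effective divisor
\[
U+V_k\sim mH+kF
\]
is ample, and its components are small by Lemma~\ref{fibres}. Lemma~\ref{lefschetz} shows that its support is constant cycle. Thus all points of $U$ and $\Sigma$ have the class $[o]$, where $o$ is any point of $\Sigma$. In particular, $[o]$ does not depend on $H$.

Since $mH$ is linearly equivalent to a divisor supported on $U\cup\Sigma$, the product $H\cdot Z$ is a multiple of $[o]$ for every one-cycle $Z$. Ample divisors span $\Pic(X)$, so Conjecture~\ref{conj} holds for $X$.

Finally, the section $df$ of $\Omega_X\otimes\cO_X(2F)$ vanishes only on $\Sigma$. Hence the top Chern class of this bundle, which equals $-c_3(X)+2F\cdot c_2(X)$, is a multiple of $[o]$. We have just seen that $F\cdot c_2(X)$ is one as well.
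\end{proof}

\begin{remark}
The hypothesis of Proposition~\ref{criterion} is also necessary for Conjecture~\ref{conj}. Indeed, for $x\in\Pic^0(X_b)$ the zero-cycle $H\cdot x$ on $X_b$ is odd, so it equals $\ell(\alb(H\cdot x))$. The conjecture forces it to vanish in $\CH_0(X)$, and $x\mapsto\alb(H\cdot x)$ is an isogeny.
\end{remark}

To verify the hypothesis we use auxiliary surfaces. A \emph{test pair} $(S,\Gamma)$ consists of a smooth connected projective surface $S$ with a surjective morphism to $\PP^1$, whose fibres may be disconnected, and a two-cycle $\Gamma$ on $S\times_{\PP^1}X$ whose components dominate $S$. For general $b$, the cycle $\Gamma$ induces a homomorphism
\[
\gamma_b\colon J(S_b)\longrightarrow A_b,
\]
where $J(S_b)$ is the product of the Jacobians of the components of $S_b$.

Test pairs can be constructed as follows. Suppose that we are given $S\to\PP^1$ and a homomorphism $\gamma\colon J(S_\eta)\to A$ over $K$. A divisor of positive degree on $S_\eta$ gives a multiple of the Abel--Jacobi map $S_\eta\to J(S_\eta)$, defined over $K$. We compose it with $\gamma$ and let $\Gamma$ be the closure of $S_\eta\times_AX_\eta$, where $X_\eta\to A$ is the map \eqref{phi}. Then $\gamma_b$ is a fixed non-zero multiple of the specialization of $\gamma$.

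\begin{lemma}\label{test}
Let $(S,\Gamma)$ be a test pair such that $\pi_H\circ\Gamma_*$ vanishes on $T(S)$. Then $\lambda_b^H$ vanishes on the image of $\gamma_b$ for general $b$.
\end{lemma}

\begin{proof}
The classes in the image of $H^1(S,\Q)\to H^1(S_b,\Q)$ are monodromy invariant. By \eqref{noinv}, this image meets $\gamma_b^*H^1(X_b,\Q)$ only in zero. Dually, the kernel of $J(S_b)\to\Alb(S)$ maps onto the image of $\gamma_b$.

Given $a$ in the image of $\gamma_b$, we can therefore find a zero-cycle $z$, of degree zero on each component of $S_b$, with $\gamma_b(z)=a$ and $z\in T(S)$. Lemma~\ref{projector} yields $\lambda_b^H(a)=\pi_H(\Gamma_*z)=0$.
\end{proof}

\section{The Proof of Theorem \ref{thm1}}\label{proof1}

We fix an ample divisor $H$ and write $\lambda_b=\lambda_b^H$. By Proposition~\ref{criterion} we have to show that $\lambda_b=0$ for general $b$.

\begin{lemma}\label{principal}
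If $A$ is isogenous over $K$ to a principally polarized abelian surface, then $\lambda_b=0$ for general $b$. If $A$ is not simple over $K$, this follows without Theorem~\ref{bloch}~\textup{(ii)}.
\end{lemma}

\begin{proof}
Let $A'$ be a principally polarized abelian surface isogenous to $A$. The theta divisors of $A'$ which pass through the origin are parametrized by a curve over $K$. Over $\overline K$ this curve is isomorphic to a theta divisor, so it is either smooth of genus two or the union of two elliptic curves. The Jacobian of its normalization is $A'$. Thus $A$ is isogenous to a product of Jacobians $J(S_\eta)$, where $S\to\PP^1$ runs through one or two smooth connected projective surfaces. If $A$ is not simple, we take the two elliptic surfaces attached to its isogeny factors.

For each such $S$, the variation of Hodge structure $H^1(S_b,\Q)$ is a direct summand of $\mathbb{V}$. Its first cohomology over $\PP^1$ accounts for all of $H^{2,0}(S)$, since the other terms in the Leray spectral sequence are of type $(1,1)$. Hence $p_g(S)=0$ by \eqref{no20}, and $T(S)=0$ by Theorem~\ref{bloch}. For elliptic surfaces part (i) of that theorem suffices.

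We now apply Lemma~\ref{test} to the test pairs given by the homomorphisms $J(S_\eta)\to A$. The images of the maps $\gamma_b$ generate $A_b$, so $\lambda_b=0$.
\end{proof}

\begin{lemma}\label{isotrivial}
If $f$ is isotrivial, then $\lambda_b=0$ for general $b$.
\end{lemma}

\begin{proof}
There is a Galois cover $B'\to\PP^1$ with group $G$ over which $A$ becomes a constant abelian surface $A_0$. Descent gives a homomorphism $\rho\colon G\to\Aut(A_0)$. For general $b'\in B'$ above $b$ we identify $A_b$ with $A_0$ and write $\lambda(b',a)$ for $\lambda_b(a)$. Then
\begin{equation}\label{equiv}
\lambda(\sigma b',\rho(\sigma)a)=\lambda(b',a)\qquad(\sigma\in G).
\end{equation}
Choose a smooth ample curve $C\subset A_0$. The natural map $\gamma\colon J(C)\to A_0$ is surjective, and it has a section $s$ in the isogeny category. Let $(S,\Gamma)$ be the test pair with $S=B'\times C$ given by $\gamma$. We regard the endomorphisms $s\rho(\sigma)\gamma$ of $J(C)$ as correspondences of $C$, and we put
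\[
P=\frac1{|G|}\sum_{\sigma\in G}\sigma\times\big(s\rho(\sigma)\gamma\big)\in\CH^2(S\times S).
\]
The image of $P$ on $H^1(B',\Q)\otimes H^1(C,\Q)$ is isomorphic to
\[
\big(H^1(B',\Q)\otimes H^1(A_0,\Q)\big)^G=H^1(\PP^1,j_*\mathbb{V}).
\]
By \eqref{no20}, $P$ annihilates $H^{2,0}(S)$. Hence it is nilpotent on $T(S)$ by Theorem~\ref{bloch}~(iii).

On the other hand, $T(S)$ is contained in the group generated by the cycles $[b']\times\delta$ with $b'$ general and $\deg\delta=0$. On these cycles we have $\pi_H\Gamma_*P_*=\pi_H\Gamma_*$, by Lemma~\ref{projector} and \eqref{equiv}. It follows that $\pi_H\Gamma_*$ vanishes on $T(S)$, and Lemma~\ref{test} applies.
\end{proof}

This settles the cases (a) and (b). Case (c) follows from Lemma~\ref{isotrivial} and the next two lemmas.

\begin{lemma}\label{horizontal}
If $X$ contains a small horizontal prime divisor $Y$, then $\lambda_b=0$ for general $b$.
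\end{lemma}

\begin{proof}
A resolution of $Y$ and the graph of its map to $X$ form a test pair to which Lemma~\ref{test} applies. The image of $\gamma_b$ is not zero, because $Y\cap X_b$ is a curve in an abelian surface. If this image is $A_b$, we are done. Otherwise $A$ contains an elliptic curve defined over $K$, and we conclude by Lemma~\ref{principal}.
\end{proof}

\begin{lemma}\label{notbig}
Suppose that some horizontal prime divisor $D$ is not big. Then $X$ contains a small horizontal prime divisor, or $f$ is isotrivial.
\end{lemma}

\begin{proof}
If $D$ is uniruled, it is small. Otherwise let $g\colon X'\to B$ be as in Lemma~\ref{mmp}. We identify the prime divisors of $X$ and $X'$. The words horizontal and vertical continue to refer to $f$.

Suppose first that $g$ is an abelian fibration. By Lemma~\ref{fibres} it has a singular fibre, and the components of this fibre have resolutions with trivial Albanese kernel. So they are small in $X$. The class of the fibre is a positive multiple of $D$, hence it is non-zero on $X_\eta$. Therefore one of the components is horizontal.

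Next suppose that $g$ is a K3 fibration. By Theorem~\ref{k3}~(iii), its geometric generic fibre contains infinitely many rational curves. They sweep out infinitely many uniruled prime divisors. Only finitely many of these can be vertical.

Finally, suppose that $B$ is a surface, and let $\widetilde B$ be a resolution. Holomorphic forms on $\widetilde B$ pull back to $X$, so $p_g(\widetilde B)=q(\widetilde B)=0$. By the subadditivity of the Kodaira dimension for families of curves \cite{viehweg}, $\widetilde B$ is not of general type. Hence $\CH_0(\widetilde B)=\Q$ by Theorem~\ref{bloch}~(i).

Since $X$ and $X'$ are isomorphic outside curves, there is a smooth dense open subset $B^\circ\subset B$ such that $W=g^{-1}(B^\circ)$ is smooth over $B^\circ$ and is an open subset of $X$. The map $y\mapsto H\cdot W_y\in\CH_0(X)$ on $B^\circ$ is induced by a correspondence from $\widetilde B$ to $X$, so it is constant. Let $d$ be the degree of $H$ on $W_y$, and for $N\geq1$ put
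\[
M_N=\big\{p\in W:\ N\big(d[p]-H|_{W_{g(p)}}\big)\sim0\text{ on }W_{g(p)}\big\}.
\]
This is a finite \'etale cover of $B^\circ$. Every $p\in M_N$ satisfies $d[p]=H\cdot W_{g(p)}$ in $\CH_0(X)$. Hence the closures of the components of $M_N$ are constant cycle divisors. If one of them is horizontal, we are done.

Assume that all of them are vertical. The union of the $M_N$ is Zariski dense in $X$. Thus for infinitely many smooth fibres $X_b$, the set $X_b\cap W$ is a component of some $M_N$, and so it is \'etale over $B^\circ$. The non-\'etale locus of
\[
(f,g)\colon W\to\PP^1\times B^\circ
\]
misses these fibres. Its image in $\PP^1$ is constructible, hence finite. Therefore $X_b\cap W\to B^\circ$ is finite \'etale of fixed degree for general $b$. As $B^\circ$ has only finitely many \'etale covers of a given degree, the general fibres of $f$ fall into finitely many birational classes. Birational abelian surfaces are isomorphic, so $f$ is isotrivial.
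\end{proof}

This completes the proof of Theorem~\ref{thm1}.

\section{The Proof of Theorem \ref{thm2}}\label{proof2}

By Theorem~\ref{thm1} it suffices to show that \eqref{cone} implies condition (c). Suppose on the contrary that every horizontal prime divisor is big. For a real divisor class $D$ we put
\[
\beta(D)=\deg(D^2\cdot F).
\]
This number does not change if we add a vertical divisor to $D$.

Birational automorphisms of $X$ are isomorphisms in codimension one, so they preserve the volume of divisors. In particular, they map a general fibre of $f$ to a prime divisor which is not big, hence vertical. Thus they preserve the fibration. The induced birational maps between general fibres are isomorphisms, because the fibres are abelian surfaces. It follows that $\beta$ is invariant under $\Bir(X)$ too.

\begin{lemma}\label{volume}
There is a constant $c>0$ such that $\vol(M)\geq c\,|\beta(M)|^{3/2}$ for all $M\in\mathcal{M}^e(X)$.
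\end{lemma}

\begin{proof}
By \eqref{cone} and the invariance of both sides, we may assume that $M\in\Pi$. The cone $\Pi$ is generated by finitely many effective classes. Each of them is big or has only vertical components. Write $M=M_1+M_2$, where $M_1$ lies in the cone $\Pi_1$ spanned by the big generators and $M_2$ is effective and vertical. Then $\vol(M)\geq\vol(M_1)$ and $\beta(M)=\beta(M_1)$.

The functions $\vol$ and $|\beta|^{3/2}$ are continuous and homogeneous of degree three, and $\vol$ is positive on $\Pi_1\setminus\{0\}$. The claim follows by compactness.
\end{proof}

Let $H$ be ample. For large $t$ the class $D_t=H-tF$ has negative intersection with $H^2$, so
\[
t_0=\sup\{t: D_t\text{ is big}\}
\]
is finite, and $\vol(D_t)\to0$ as $t\to t_0$. For $t<t_0$ let $D_t=M_t+N_t$ be the divisorial Zariski decomposition, see \cite[Chapter III]{nakayama}. The class $M_t$ is big, lies in the closed movable cone, and has the same volume as $D_t$. In particular, $M_t\in\mathcal{M}^e(X)$. The components of $N_t$ have Iitaka dimension zero, so they are vertical by our assumption. Hence $\beta(M_t)=\beta(H)>0$, and Lemma~\ref{volume} gives
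\[
\vol(D_t)=\vol(M_t)\geq c\,\beta(H)^{3/2}
\]
for all $t<t_0$. This contradiction proves Theorem~\ref{thm2}.

\section{The Proof of Theorem \ref{thm3}}\label{proof3}

Let $X$ be as in Theorem~\ref{thm3}.

\begin{lemma}\label{rays}
Every extremal ray of the effective cone of $X$ is spanned by a small prime divisor.
\end{lemma}

\begin{proof}
The ray is spanned by an effective divisor. By extremality, each prime component of an effective divisor on the ray also lies on the ray. Let $D$ be such a prime divisor. It is not big, because the Picard number is at least two. If $D$ is uniruled, we are done. Otherwise let $g\colon X'\to B$ be as in Lemma~\ref{mmp}. By assumption $g$ is not a K3 fibration. If it is an abelian fibration, we take a component of a singular fibre and use Lemma~\ref{fibres}.

Suppose that $B$ is a surface. If a prime divisor $E$ does not dominate $B$, then $kD-E$ is linearly equivalent to an effective divisor for some $k>0$. So $E$ lies on the ray. In particular, $E$ is not mapped to a point, since otherwise $D^2$ would be numerically trivial on $X'$. Thus $g$ is equidimensional, and it suffices to find a uniruled prime divisor which does not dominate $B$.

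Assume that there is none. Over a general hyperplane section of $B$ we obtain an elliptic surface whose canonical bundle is a pullback from the base. By Kodaira's canonical bundle formula it has no multiple fibres. By our assumption its fibres have no rational components, so they are all smooth. Hence $g$ is smooth over the complement $B^\circ$ of a finite subset of $B$.

The complement of $g^{-1}(B^\circ)$ in $X'$ has codimension at least two, and $X'$ is simply connected. Therefore $g^{-1}(B^\circ)$ and $B^\circ$ are simply connected, and the monodromy of $g$ is trivial. The global invariant cycle theorem \cite{hodge2} now gives $H^1(X',\Q)\neq0$, which is absurd.
\end{proof}

Let $Y_1,\dots,Y_r$ be small prime divisors which span the extremal rays. An ample class lies in the interior of the effective cone, so it is a linear combination of the $Y_i$ with positive rational coefficients. By Lemma~\ref{lefschetz}, the union of the $Y_i$ is constant cycle. Let $o$ be one of its points. Then $Y_i\cdot Z$ is a multiple of $[o]$ for every one-cycle $Z$. Since the $Y_i$ span $\Pic(X)\otimes\Q$, this proves Theorem~\ref{thm3}.

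\end{document}
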